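\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\EE{\mathcal{E}}
\def\II{\mathcal{I}}
\def\OO{\mathcal{O}}
\def\Mb{\overline{M}}
\def\dd{\mathrm{d}}
\def\bL{\mathbf{L}}
\def\bR{\mathbf{R}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The theta divisor of a cubic threefold and its desingularization, without wall-crossing}
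\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth cubic threefold. Bayer, Beentjes, Feyzbakhsh, Hein, Martinelli, Rezaee and Schmidt proved that the moduli space of semistable sheaves on $X$ with Chern character $(3,-H,-H^2/2,H^3/6)$ is the blow up of the theta divisor of $J(X)$ at its only singular point. We give a short proof. The sheaves are classified by the classical Bogomolov inequality and Cramer's rule. The blow up is then read off from the zeros of the holomorphic one-forms on the moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Clemens and Griffiths \cite{CG}, a smooth complex cubic threefold $X\subset\P^4$ has been studied through the theta divisor $\Theta$ of its intermediate Jacobian $J(X)$. This divisor has a single singular point, and its projectivized tangent cone there is $X$ \cite{Mum,Bea82}. Bayer, Beentjes, Feyzbakhsh, Hein, Martinelli, Rezaee and Schmidt found a modular explanation of this fact. Write $H$ for the hyperplane class, put
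\[
v\coloneqq\left(3,-H,-\tfrac12H^2,\tfrac16H^3\right),
\]
and denote by $\Mb=\Mb_X(v)$ the Gieseker moduli space of semistable sheaves of class $v$. Their main theorem \cite[Theorem 7.1]{BBF} is the following.

\begin{mainthm}
The space $\Mb$ is a smooth irreducible fourfold. The Abel--Jacobi map identifies it with the blow up of $\Theta$ at the origin, which is the only singular point of $\Theta$. The exceptional divisor is the locus of non-locally free sheaves, and it is isomorphic to $X$.
\end{mainthm}

The purpose of this paper is to give a simpler proof, valid for every smooth $X$. We use no result of \cite{BBF}, and we do not assume the description of the singularity of $\Theta$. Apart from textbook material, we quote two theorems, both of which also appear in \cite{BBF}: the parametrization of $\Theta$ by differences of lines \cite{CG}, and the theorem of Ein and Lazarsfeld on arbitrary irreducible theta divisors \cite{EL}.

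\subsection*{Proof ideas}
The first task is to find three independent morphisms $E\to\OO_X$ for each $E\in\Mb$. By Riemann--Roch, this comes down to the vanishing of two cohomology groups. A non-zero class in either group would give an extension of rank four that contradicts Bogomolov's inequality. If there are exactly three morphisms, then $E$ comes from a determinantal representation of a hyperplane section. If there are four, then their $3\times3$ minors cut out a point $P$, and Cramer's rule identifies $E$ with the sheaf $K_P$ of relations among the linear equations of $P$. This replaces the tilt stability, the analysis of walls and Li's strengthened Bogomolov inequality used in \cite{BBF}.

The second task is to understand the Abel--Jacobi map. Each linear form $x$ on $\P^4$ defines a one-form on $\Mb$, and by a dimension count these are the one-forms pulled back from $J(X)$. The form attached to $x$ can vanish at $E$ only if $x\colon E\to E(1)$ factors through a trivial bundle. This one criterion shows that the Abel--Jacobi map is an immersion at every vector bundle, and that its differential at $K_P$ has rank one and points in the direction $P$. An embedding $\Mb\hookrightarrow\Bl_0J(X)$ follows at once. This replaces the Hilbert scheme of twisted cubics, Welters' infinitesimal calculation, the computation of the normal bundle of the exceptional divisor, and Artin's contraction theorem.

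\subsection*{Related work}
The two families of sheaves in Section \ref{sec:construction} are those of \cite{BBF}. From that paper we also take the plan of producing morphisms to $\OO_X$ by Riemann--Roch, the use of normality and Zariski's Main Theorem, and the count of six pairs of lines sketched in \cite[Remark 2.3]{BBF}. We do not revisit its results on the Kuznetsov component; see \cite{FLZ,LLPZ} for later work in that direction.

The closest precedent for Section \ref{sec:forms} is due to Shinder and Soldatenkov \cite{SS}. For general $X$, they show that the Abel--Jacobi map is an immersion on the space of determinantal representations of hyperplane sections. Their tools are Beilinson's theorem and the linkage class, which Kuznetsov and Markushevich \cite{KM} introduced to study forms on moduli spaces. We use the same tools, as well as the derivation of the determinantal resolution in \cite[Section 2]{SS}. Our factorization criterion also covers the sheaves $K_P$, which is what yields the blow up, and it needs no formula for the differential of the Abel--Jacobi map.

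Proving vanishing by applying Bogomolov's theorem to an extension is an idea of Mumford, developed by Reider \cite{Rei}. The irreducibility argument is Mukai's; see \cite[Section 4]{KLS}, and \cite{LLPZ} for its use on cubic threefolds.

\subsection*{Notation}
\begin{center}
\begin{tabular}{rl}
$V$ & the space $H^0(\OO_X(1))\cong\C^5$ of linear forms\\
$V_P$ & the subspace of forms vanishing at $P\in\P^4$\\
$c(G),\ d(G)$ & the numbers with $\ch_1(G)=c(G)H$ and $\ch_2(G)=d(G)H^2$ in $H^*(X,\Q)$\\
$\mu(G)$ & the slope $c(G)/\rk G$\\
$\widetilde c_i(G)$ & the $i$-th Chern class in the Chow ring\\
$H^*(G)$ & the sum of all cohomology groups of $G$
\end{tabular}
\end{center}

\section{Cubic threefolds and their theta divisors}\label{sec:background}

We have $\omega_X=\OO_X(-2)$ and $\operatorname{Pic}X=\Z H$. In particular $c(G)$ is always an integer, and every hyperplane section of $X$ is integral. For a point $P\in X$,
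\begin{equation}\label{eq:class}
v=4\ch(\OO_X)-\ch(\OO_X(1))+\ch(\OO_P).
\end{equation}
Hence any sheaf $E$ of class $v$ satisfies
\begin{equation}\label{eq:chi}
\chi(E)=\chi(E(-1))=0,\qquad \chi(E(-2))=-3.
\end{equation}

The intermediate Jacobian $J=J(X)$ is a principally polarized abelian fivefold. We denote a homologically trivial one-cycle and its Abel--Jacobi class in $J$ by the same symbol. The lines on $X$ form a smooth irreducible surface $F$.

\begin{thm}[{\cite[Section 13]{CG}}]\label{thm:CG}
The image of the morphism $F\times F\to J$, $(\ell,\ell')\mapsto\ell-\ell'$, is a theta divisor $\Theta$, and $F\times F\to\Theta$ is generically finite of degree six.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{EL}}]\label{thm:EL}
An irreducible theta divisor on a principally polarized complex abelian variety is normal and has rational singularities.
\end{thm}

We will also use Beilinson's theorem \cite{Bei} that $\OO(k),\dots,\OO(k+n)$ is a full exceptional collection on $\P^n$. Thus a bounded complex $C$ of coherent sheaves on $\P^n$ with $H^*(C(-j))=0$ for $m<j\le k+n$ lies in the triangulated category generated by $\OO(k),\dots,\OO(m)$.

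\section{Stability and vanishing}\label{sec:stability}

Call an open subset of $X$ \emph{big} if its complement has codimension at least two. A torsion-free sheaf is locally free on a big open set, and a morphism to a reflexive sheaf that is defined on a big open set extends to $X$; see \cite[Section 1]{Har80}. An inclusion $A\subset B$ of sheaves of equal rank has $c(A)\le c(B)$, with equality only if $A=B$ on a big open set.

Let $E$ be torsion-free with $c(E)=-1$. Since $c$ is integer valued, the slope and Gieseker versions of stability and semistability all amount to the same condition on $E$:
\[
c(A)\le-1\quad\text{for every non-zero subsheaf }A\subset E.
\]
We then simply call $E$ \emph{stable}. In that case $E^{\vee\vee}$ is stable too, $H^0(E(k))=0$ for $k\le0$, and $H^3(E(k))=\Hom(E,\OO_X(-k-2))^\vee=0$ for $k\ge-1$.

\begin{lem}\label{lem:trivial}
\begin{enumerate}
\item If $A\subset\OO_X^{\oplus n}$ and $c(A)\ge0$, then there is a subspace $W\subset\C^n$ such that $A\subset W\otimes\OO_X$, with equality on a big open set.
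\item A reflexive sheaf $E\subset\OO_X^{\oplus n}$ with $c(E)=-1$ and $H^0(E)=0$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=\rk A$. Some coordinate projection $A\to\OO_X^{\oplus r}$ is injective, and it is an isomorphism on a big open set because $c(A)\ge0$. Its inverse extends to a morphism $\OO_X^{\oplus r}\to\OO_X^{\oplus n}$, that is, to a constant matrix. The image of this matrix is the required $W$. In (ii), a non-zero $A\subset E$ with $c(A)\ge0$ would therefore give a non-zero section of $E$ on a big open set, and hence on $X$.
\end{proof}

Bogomolov's inequality \cite[Theorem 7.3.1]{HL} says that a slope-semistable torsion-free sheaf $G$ satisfies $d(G)\le c(G)^2/(2\rk G)$. It gives the vanishing on which the classification rests.

\begin{prop}\label{prop:vanishing}
Let $R$ be a stable reflexive sheaf of rank three with $c(R)=-1$ and $d(R)\ge-\frac12$. Then $H^1(R(-2))=0$ and $H^2(R)=0$.
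\end{prop}

\begin{proof}
We have $H^1(R(-2))=\Ext^1(\OO_X(2),R)$ and $H^2(R)^\vee=\Ext^1(R(1),\OO_X(-1))$. If either group is non-zero, there is a non-split extension $0\to G'\to G\to G''\to0$ of one of the forms
\begin{alignat}{2}
&0\to R\to G\to\OO_X(2)\to0,&\qquad&d(G)=d(R)+2\ge\tfrac32,\label{eq:ext1}\\
&0\to\OO_X(-1)\to G\to R(1)\to0,&\qquad&d(G)=d(R)+1\ge\tfrac12.\label{eq:ext2}
\end{alignat}
In both cases $G$ is torsion-free and $c(G)=1$.

We claim that every subsheaf $A\subset G$ has $c(A)\le1$. By stability, non-zero subsheaves of $G'$ have $c\le-1$, and subsheaves of $G''$ have $c\le2$, with equality only if they agree with $G''$ on a big open set. So if $c(A)\ge2$, then $A\cap G'=0$ and $A\to G''$ is an isomorphism on a big open set. This gives a retraction $G\to G'$ on that set. It extends to $X$ because $G'$ is reflexive, and so the extension splits. This proves the claim.

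Let $G_1$ be the first step of the Harder--Narasimhan filtration of $G$ with respect to slope. Since $\mu(G_1)\ge\mu(G)>0$, the claim gives $c(G_1)=1$. The torsion-free sheaf $G/G_1$ then has $c=0$, and by the claim all its subsheaves have $c\le0$. So it is zero or slope-semistable, and Bogomolov's inequality gives
\[
d(G)=d(G_1)+d(G/G_1)\le\frac1{2\rk G_1}.
\]
This excludes \eqref{eq:ext1}. In case \eqref{eq:ext2} it forces $\rk G_1=1$, so $\mu(G_1)=1$. But then $G_1$ has no non-zero morphism to $\OO_X(-1)$ or to $R(1)$, which are slope-stable of smaller slope. This contradicts $G_1\subset G$.
\end{proof}

\section{Construction of two families of sheaves}\label{sec:construction}

For a point $P\in\P^4$, let $K_P$ be the kernel of the evaluation map $V_P\otimes\OO_X\to\OO_X(1)$. The image of this map is $\II_P(1)$ if $P\in X$, and $\OO_X(1)$ otherwise. By \eqref{eq:class}, we have $\ch(K_P)=v$ in the first case, and $\ch(K_P)=v-[\mathrm{pt}]$ in the second. As the kernel of a map of vector bundles, $K_P$ is reflexive.

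\begin{lem}\label{lem:KP}
Let $P\in X$. The sheaf $K_P$ is stable, with $\widetilde c_2(K_P)=H^2$ and $H^*(K_P)=H^*(K_P(-1))=0$. It fails to be locally free exactly at $P$, and $K_P(1)$ is generated by its global sections away from $P$. The assignment $P\mapsto K_P$ is an injective morphism $\kappa\colon X\to\Mb$.
\end{lem}

\begin{proof}
The cohomology and the Chern class are read off from
\[
0\to K_P\to V_P\otimes\OO_X\to\OO_X(1)\to\OO_P\to0,
\]
and stability follows from Lemma \ref{lem:trivial}. Away from $P$ the Koszul complex of $V_P$ is exact, so there $K_P$ is locally free and $\bigwedge^2V_P\otimes\OO_X\to K_P(1)$ is onto. At $P$ it is not locally free, since $\OO_P$ has projective dimension three. Finally, the spaces $V_P$ and the sheaves $\II_P(1)$ form flat families over $X$, and hence so do the kernels $K_P$.
\end{proof}

Let $U\subset F\times F$ be the dense open set of pairs $(\ell,\ell')$ of skew lines whose span meets $X$ in a smooth cubic surface $Y$. For such a pair, put $L=\OO_Y(H+\ell-\ell')$ and
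\[
E_{\ell,\ell'}\coloneqq\ker\bigl(H^0(L)\otimes\OO_X\to L\bigr).
\]

\begin{lem}\label{lem:lines}
The sheaf $E_{\ell,\ell'}$ is a stable bundle of class $v$ with $\widetilde c_2(E_{\ell,\ell'})=H^2+\ell-\ell'$. These bundles define a morphism $u\colon U\to\Mb$, and each non-empty fiber of $u$ has at least six points.
\end{lem}

\begin{proof}
Write $Y$ as the blow up of $\P^2$ in six points. Let $h$ be the pullback of the class of a line, let $\ell_1,\dots,\ell_6$ be the exceptional curves, and let $\ell_i'$ be the line of class $2h-\sum_{j\ne i}\ell_j$. It is skew to $\ell_i$. The Weyl group acts transitively on ordered pairs of skew lines, so we may choose the blow down with $(\ell,\ell')=(\ell_1,\ell_1')$; see \cite[Section V.4]{Har77}. Since $H|_Y\sim3h-\sum_j\ell_j$, we get
\begin{equation}\label{eq:six}
H|_Y+\ell_i-\ell_i'\sim h\qquad\text{for }i=1,\dots,6.
\end{equation}
Thus $L=\OO_Y(h)$ is globally generated, with three sections and no higher cohomology. The kernel $E=E_{\ell,\ell'}$ is locally free of rank three, with $c(E)=-1$ and $H^*(E)=0$. It is stable by Lemma \ref{lem:trivial}.

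For a smooth curve $C\in|h|$ we have $[E]=2[\OO_X]+[\OO_X(-1)]-[L|_C]$ in the Grothendieck group, so $\widetilde c_2(E)=C=H^2+\ell-\ell'$. Together with $\chi(E)=0$, this gives $\ch(E)=v$. By cohomology and base change, the construction works in families over $U$. By \eqref{eq:six}, the six pairs $(\ell_i,\ell_i')$ give the same bundle.
\end{proof}

\section{Classification of stable sheaves}\label{sec:classification}

In this section we describe all points of $\Mb$, and deduce that it is smooth and irreducible.

\begin{thm}\label{thm:classification}
Every $E\in\Mb$ satisfies $H^*(E)=H^*(E(-1))=0$, and is of one of two types.
\begin{enumerate}
\item $E\cong K_P$ for a point $P\in X$.
\item $E$ is locally free, $E(1)$ is globally generated, and a basis of $\Hom(E,\OO_X)$ gives an exact sequence
\[
0\to E\xrightarrow{\ s\ }\OO_X^{\oplus3}\to L\to0,
\]
where $L$ is a torsion-free sheaf on the hyperplane section $Y=\{\det s=0\}$.
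\end{enumerate}
\end{thm}

\begin{proof}
Let $R=E^{\vee\vee}$, $Q=R/E$ and $n=\dim\Hom(R,\OO_X)=h^3(R(-2))$.

\emph{Step 1: there are at least three morphisms.} The support of $Q$ has dimension at most one, so $\chi(Q(k))=ak+b$ with $a\ge0$, and $d(R)=-\frac12+\frac a3$. Proposition \ref{prop:vanishing}, stability and \eqref{eq:chi} give
\[
b=\chi(R)=-h^1(R)\le0,\qquad -3-2a+b=\chi(R(-2))=h^2(R(-2))-n.
\]
Therefore
\begin{equation}\label{eq:n}
n=3+2a+(-b)+h^2(R(-2)),
\end{equation}
where the last three terms are non-negative.

Any three independent elements of $\Hom(R,\OO_X)$ define an injection $s\colon R\to\OO_X^{\oplus3}$. Indeed, a non-zero kernel would have $c\le-1$. The image would then have $c\ge0$ and rank at most two, and Lemma \ref{lem:trivial} would give a linear relation among the three morphisms. So $\det s\in\Hom(\OO_X(-1),\OO_X)=V$ is non-zero.

\emph{Step 2: the case $n\ge4$.} Let $W\subset\Hom(R,\OO_X)$ be a subspace with basis $s_1,\dots,s_4$. Every element of $\bigwedge^3W$ is decomposable, so $\det\colon\bigwedge^3W\to V$ is injective by Step 1. Thus the four minors $\lambda_j=(-1)^j\det(s_1,\dots,\widehat{s_j},\dots,s_4)$ are a basis of $V_P$ for some $P\in\P^4$. Cramer's rule says that $\sum\lambda_js_j=0$. Hence the injection $\sum\lambda_j\otimes s_j\colon R\to V_P\otimes\OO_X$ lands in $K_P$. Both $R$ and $K_P$ are reflexive of rank three with $c=-1$, so $R\cong K_P$. Now $\ch(Q)=\ch(K_P)-v$, and no sheaf has class $-[\mathrm{pt}]$. Hence $P\in X$ and $Q=0$. We are in case (i), and Lemma \ref{lem:KP} gives the vanishing of cohomology.

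\emph{Step 3: the case $n=3$.} By \eqref{eq:n}, we have $Q=0$ and $H^2(E(-2))=0$. So $E=R$, and Step 1 gives an exact sequence as in (ii). Let $\Pi\cong\P^3$ be the hyperplane $\det s=0$, and $Y=\Pi\cap X$. The adjugate of $s$ is defined on a big open set and extends to $X$, so $\det s$ annihilates $L$. Since $E$ is reflexive, $L$ has no non-zero subsheaf with support of dimension at most one. So $L$ is torsion-free on the integral surface $Y$.

We now compute the cohomology of three twists. First, $E$ has no cohomology in degrees $0$, $2$ and $3$, and $\chi(E)=0$. So $H^*(E)=0$ and $H^*(\OO_X^{\oplus3})\cong H^*(L)$. Next, a non-zero section of $L(-1)$ would embed $\OO_Y(1)$ into $L$, which is impossible since $h^0(\OO_Y(1))=4>h^0(L)$. So $H^1(E(-1))=H^0(L(-1))=0$, and stability and \eqref{eq:chi} give $H^*(E(-1))=0$. Hence $H^*(L(-1))=0$. Finally, $E(-2)$ has cohomology only in degree three, and $H^3(E(-2))\to H^3(\OO_X(-2))^{\oplus3}$ is Serre dual to the isomorphism $\C^3\to\Hom(E,\OO_X)$. Hence $H^*(L(-2))=0$.

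It follows that the kernel $N$ of $\OO_\Pi^{\oplus3}\to L$ satisfies $H^*(N(-j))=0$ for $j=0,1,2$. By Beilinson's theorem it is a sum of copies of $\OO_\Pi(-1)$, so we have a resolution
\[
0\to\OO_\Pi(-1)^{\oplus3}\xrightarrow{\ B\ }\OO_\Pi^{\oplus3}\to L\to0.
\]
Thus $L$ has depth two at each closed point of $Y$, and $E$ is locally free by the Auslander--Buchsbaum formula. Moreover, after lifting the entries of $B$ to $V$, the subsheaf $E\subset\OO_X^{\oplus3}$ is the image of $(B,\det s\cdot\mathrm{id})\colon\OO_X(-1)^{\oplus6}\to\OO_X^{\oplus3}$. So $E(1)$ is globally generated.
\end{proof}

\begin{cor}\label{cor:smooth}
For $E,E'\in\Mb$ we have $\chi(E,E')=-3$, and $\Ext^i(E,E')=0$ for $i\ge2$. In particular, $\Mb$ is smooth of pure dimension four.
\end{cor}

\begin{proof}
By \eqref{eq:class} and \eqref{eq:chi}, $\chi(E,E')=\chi(\OO_P,E')=-3$. The sheaf $E$ is the kernel of a surjection from a trivial bundle onto a sheaf $L$, where $L=\II_P(1)$ in case (i). In both cases $H^0(L(-1))=0$, and $L$ has no non-zero subsheaf of finite length. As $H^*(E')=0$, we have $\Ext^i(E,E')\cong\Ext^{i+1}(L,E')$. This group vanishes for $i\ge3$, and for $i=2$ it is dual to $\Hom(E'(1),L(-1))$. A morphism $E'(1)\to L(-1)$ kills all global sections, and these generate $E'(1)$ away from at most one point. So its image has finite length, and is zero.

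Taking $E'=E$ gives $\Ext^2(E,E)=0$ and $\dim\Ext^1(E,E)=4$. The last claim follows by \cite[Corollary 4.5.2]{HL}.
\end{proof}

The numbers $\chi(v\cdot[\OO_P])=3$ and $\chi(v\cdot[\OO_\ell])=2$ are coprime, so there is a universal sheaf $\EE$ on $\Mb\times X$ by \cite[Theorem 4.6.5]{HL}. Let $p$ and $q$ be the projections to $\Mb$ and to $X$.

\begin{cor}\label{cor:irreducible}
The space $\Mb$ is irreducible.
\end{cor}

\begin{proof}
It is non-empty by Lemma \ref{lem:KP}. Let $M_0$ be a connected component, and let $G\in\Mb$. By Corollary \ref{cor:smooth} and base change, $\bR p_*\bR\mathcal Hom(q^*G,\EE)$ is represented on $M_0$ by a map of vector bundles $\alpha\colon A^0\to A^1$ with $\rk A^1=\rk A^0+3$, whose kernel at a point $E$ is $\Hom(G,E)$. The locus where $\alpha$ is not injective has expected codimension four. By stability, it is the single point $G$ if $G\in M_0$, and it is empty otherwise. By the Porteous formula \cite[Theorem 14.4]{Ful}, the degree of $c_4(A^1-A^0)$ is positive in the first case and zero in the second. But by Grothendieck--Riemann--Roch this degree depends on $G$ only through $\ch(G)=v$. So every $G$ lies in $M_0$.
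\end{proof}

\section{One-forms on the moduli space}\label{sec:forms}

Let $\iota\colon X\hookrightarrow\P^4$ be the inclusion. For a sheaf $E$ on $X$, the complex $\bL\iota^*\iota_*E$ has two cohomology sheaves: $E$ in degree $0$, and $E(-3)$ in degree $-1$. After a twist, this gives a distinguished triangle
\begin{equation}\label{eq:linkage}
\bL\iota^*\iota_*E(1)\to E(1)\xrightarrow{\ \epsilon_E\ }E(-2)[2].
\end{equation}
The morphism $\epsilon_E$ is the \emph{linkage class} of \cite{KM}. The same construction for $\Mb\times X\subset\Mb\times\P^4$ gives a class $\epsilon_\EE$. It restricts to $\epsilon_E$ on each fiber of $p$, because $\EE$ is flat over $\Mb$. For $x\in V$, define a regular one-form $\eta_x$ on $\Mb$ as the composition
\[
T_{\Mb}\to\mathcal Ext^1_p(\EE,\EE)\xrightarrow{\ \epsilon_\EE\circ x\ }\mathcal Ext^3_p(\EE,\EE\otimes q^*\omega_X)\xrightarrow{\ \tr\ }R^3p_*q^*\omega_X=\OO_{\Mb},
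\]
where the first arrow is the Kodaira--Spencer map. It depends linearly on $x$. Under Serre duality, its value at $E$ is
\[
\eta_x(E)=\epsilon_E\circ x\in\Ext^2(E,E(-2))=\Ext^1(E,E)^\vee.
\]

\begin{prop}\label{prop:forms}
Let $x\in V$ and $E\in\Mb$ satisfy $\eta_x(E)=0$. Then $x\colon E\to E(1)$ factors through a trivial bundle. Consequently, in the two cases of Theorem \ref{thm:classification}:
\begin{enumerate}
\item if $E=K_P$, then $x\in V_P$;
\item if $E$ is locally free, then $x\in\C\cdot\det s$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:linkage}, the morphism $x$ lifts to $g\colon E\to\bL\iota^*\iota_*E(1)$. Consider the evaluation triangle
\[
\bR\Gamma(E(1))\otimes\OO_{\P^4}\to\iota_*E(1)\to C.
\]
We have $H^*(C)=0$ by construction, and $H^*(C(-1))=H^*(C(-2))=0$ because $H^*(E)=H^*(E(-1))=0$. By Beilinson's theorem, $C$ lies in the triangulated category generated by $\OO_{\P^4}(-2)$ and $\OO_{\P^4}(-1)$. The groups $\Ext^*(E,\OO_X(-2))$ and $\Ext^*(E,\OO_X(-1))$ vanish, being Serre dual to $H^*(E)$ and $H^*(E(-1))$. So $\Hom(E,\bL\iota^*C)=0$, and $g$ lifts further to $\bR\Gamma(E(1))\otimes\OO_X$. Taking cohomology sheaves in degree zero, we see that $x$ factors as
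\[
E\to H^0(E(1))\otimes\OO_X\to E(1).
\]

On the open set where $x\ne0$, the sheaf $E$ is therefore a direct summand of a trivial bundle. Since $K_P$ is not locally free at $P$, this proves (i). In case (ii), every morphism from $E$ to a trivial bundle factors through $s$. So $x=t\circ s$ for some $t\colon\OO_X^{\oplus3}\to E(1)$, and $x^3=\det t\cdot\det s$. Thus $x$ vanishes on $Y$, and is a multiple of $\det s$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

A sheaf of class $v$ has $c_2=H^2$ in $H^4(X,\Z)\cong\Z$. As $\Mb$ is smooth and projective, the cycle $\widetilde c_2(\EE)-q^*H^2$ induces an Abel--Jacobi morphism
\[
\Psi\colon\Mb\to J,\qquad E\mapsto\widetilde c_2(E)-H^2.
\]

\begin{thm}\label{thm:main}
The space $\Mb$ is a smooth irreducible fourfold, and the image of $\Psi$ is the theta divisor $\Theta$. The origin is the only singular point of $\Theta$, and $\Psi$ lifts to an isomorphism $\Mb\cong\Bl_0\Theta$. The exceptional divisor is the locus of non-locally free sheaves, and $P\mapsto K_P$ is an isomorphism from $X$ onto it.
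\end{thm}

Smoothness, dimension and irreducibility are Corollaries \ref{cor:smooth} and \ref{cor:irreducible}. Let $D=\kappa(X)$, with its reduced structure. By Lemma \ref{lem:KP} and Theorem \ref{thm:classification}, it is an irreducible divisor, its points are the non-locally free sheaves, and $\Psi(D)=\{0\}$.

\begin{lem}\label{lem:birational}
The morphism $\Psi$ maps $\Mb$ birationally onto $\Theta$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lines}, the composition $\Psi\circ u$ is the difference map of Theorem \ref{thm:CG}. So $u$ is generically finite, and hence dominant, since $\Mb$ is an irreducible fourfold. Thus $\Psi(\Mb)=\Theta$ and $\deg u\cdot\deg\Psi=6$. By Lemma \ref{lem:lines} we have $\deg u\ge6$, so $\deg\Psi=1$.
\end{proof}

We identify all tangent spaces of $J$ with $T_0J$ by translation.

\begin{lem}\label{lem:differential}
The differential $\dd\Psi$ is injective at every point of $\Mb\setminus D$. Moreover, there is an isomorphism $T_0J\cong V^\vee$ such that, for all $P\in X$, the image of $\dd\Psi$ at $K_P$ is the line in $V^\vee$ that represents $P\in\P^4$.
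\end{lem}

\begin{proof}
The maps $H^1(\OO_J)\to H^1(\OO_\Theta)\to H^1(\OO_{\Mb})$ are isomorphisms: the first by Kodaira vanishing for $\OO_J(-\Theta)$, and the second by Lemma \ref{lem:birational} and Theorem \ref{thm:EL}. By Hodge symmetry, $\Psi^*\colon H^0(\Omega_J)\to H^0(\Omega_{\Mb})$ is an isomorphism of five-dimensional spaces. The map $V\to H^0(\Omega_{\Mb})$, $x\mapsto\eta_x$, is injective by Proposition \ref{prop:forms}(i), so it is an isomorphism too. This identifies $(T_0J)^\vee=H^0(\Omega_J)$ with $V$ in such a way that the transpose of $\dd\Psi$ at $E$ is $x\mapsto\eta_x(E)$.

If $E\notin D$, the kernel of this transpose has dimension at most one by Proposition \ref{prop:forms}(ii), so $\dd\Psi$ has rank four. At $K_P$ the kernel is contained in $V_P$. On the other hand, $\dd\Psi$ has rank at most one there, because $\Psi$ contracts the divisor $D$. So the kernel equals $V_P$, and the image of $\dd\Psi$ is the annihilator of $V_P$.
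\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Theta$ is normal, the birational morphism $\Psi\colon\Mb\to\Theta$ has connected fibers by Zariski's Main Theorem. By Lemma \ref{lem:differential}, a point of $\Mb\setminus D$ is isolated in its fiber, so it is the whole fiber. Hence $\Psi$ is injective on $\Mb\setminus D$, and $\Psi^{-1}(0)=D$ as sets. The tangent spaces of the scheme $\Psi^{-1}(0)$ are the kernels of $\dd\Psi$, which have dimension three. So this scheme is smooth, and equal to the Cartier divisor $D$.

By the universal property of blowing up, $\Psi$ lifts to $\widetilde\Psi\colon\Mb\to\Bl_0J$. The lift sends a point of $D$ to the image of $\dd\Psi$ at that point, viewed in the exceptional divisor $\P(T_0J)=\P^4$. Indeed, let $z_1,\dots,z_5$ be local coordinates at $0\in J$, let $t$ be a local equation of $D$, and write $\Psi^*z_i=tf_i$. Along $D$ we then have $\widetilde\Psi=[f_1:\dots:f_5]$ and $\dd\Psi=(f_1,\dots,f_5)\,\dd t$. So, by Lemma \ref{lem:differential},
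\[
\widetilde\Psi\circ\kappa\colon X\to\P^4\subset\Bl_0J
\]
is the given embedding of $X$. In particular, $\kappa\colon X\to D$ is an isomorphism, and $\widetilde\Psi$ embeds $D$.

It follows that $\widetilde\Psi$ is injective. It is also an immersion. Off $D$ this is Lemma \ref{lem:differential}. At a point of $D$, a vector killed by $\dd\widetilde\Psi$ is killed by $\dd\Psi$, so it is tangent to $D$, and therefore zero. As $\Mb$ is projective, $\widetilde\Psi$ is a closed embedding. Its image is irreducible and contains $\Theta\setminus\{0\}$ as an open subset, so it is the strict transform $\Bl_0\Theta$.

Thus $\Mb\cong\Bl_0\Theta$, with exceptional divisor $D\cong X$, and $\Theta\setminus\{0\}\cong\Mb\setminus D$ is smooth. The projectivized tangent cone of $\Theta$ at $0$ is $\widetilde\Psi(D)$, the cubic $X\subset\P^4$. So $0$ is a singular point, of multiplicity three.
\end{proof}

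\begin{cor}[Torelli theorem, \cite{CG}]
A smooth cubic threefold is determined by its principally polarized intermediate Jacobian.
\end{cor}

\begin{proof}
The polarization determines $\Theta$ up to translation, and $X$ is the exceptional divisor of the blow up of its singular point.
\end{proof}

\begin{rmk}
Avoiding smooth twisted cubics matters for special $X$. Suppose that a hyperplane section $Y$ is the cone over a smooth plane cubic, as happens for the Fermat cubic. A linear determinantal representation of the plane cubic is also one of $Y$; let $L$ be its cokernel on the hyperplane. The kernel of $\OO_X^{\oplus3}\to L$ is a bundle of class $v$, and it is stable by Lemma \ref{lem:trivial}. However, every rational curve on $Y$ is a line. So this bundle does not come from a smooth twisted cubic, contrary to the last assertion of Theorem 6.1(i) in the arXiv version of \cite{BBF}. Proposition \ref{prop:forms} applies to it as to any other bundle in $\Mb$.
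\end{rmk}

\end{document}
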